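\documentclass[oneside, 11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\X}{\mathfrak X}
\newcommand{\m}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\sA}{\mathscr A}
\newcommand{\HH}{\mathrm H}
\newcommand{\RR}{\mathrm R}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\hRG}{\widehat{\mathrm R\Gamma}}
\newcommand{\Yb}{\overline Y}
\newcommand{\kb}{\overline k}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
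\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Canonical lifts and their Galois representations]{Canonical lifts of ordinary Calabi--Yau varieties and their Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the quasicanonical lifts of any Bloch--Kato $2$-ordinary Calabi--Yau variety, over an arbitrarily ramified base, by rational $p$-adic Hodge theory. This removes the ramification bound and both torsion hypotheses from a theorem of Moore; for $p=2$ a quadratic twist of the coefficients can be necessary. We also identify the Serre--Tate coordinate of a lift with an extension class in integral $p$-adic cohomology, and use this to distinguish the canonical lift from the other quasicanonical ones.
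\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$ and put $W=W(k)$. The deformations of an ordinary abelian variety over $k$ form a formal torus. The coordinates of a lift can be read off from its Tate module, and their logarithms from its Hodge filtration \cite{Katz}. The same picture holds for ordinary K3 surfaces, by work of Deligne--Illusie, Nygaard, Yu and Taelman \cite{DI,Nyg,Yu,Tae}.

Now let $Y$ be a Bloch--Kato $2$-ordinary Calabi--Yau variety of dimension $d\ge1$ over $k$, and put $\Yb=Y_{\kb}$. Extending work of Achinger--Zdanowicz \cite{AZ}, Brantner and Taelman identified the deformation functor $\Def_Y$ with a derived formal group $\ST_Y$, provided that $\HH^d_\et(\Yb,\Z_p)$ is torsionfree \cite[Theorem B]{BT}. Moore then characterised the torsion points of $\ST_Y$ by $p$-adic Hodge theory \cite[Theorem A]{Moore}. He assumes in addition that $\HH^d_\et(\Yb,\G_m^\wedge)$ is torsionfree and that the base has absolute ramification index less than $p$. Under these assumptions, the only torsion points that occur have order $1$ or $p$.

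Here we remove all three assumptions and prove an integral refinement. We show in \S\ref{sec:ST} that Brantner--Taelman's torsion hypothesis \emph{always holds when $p$ is odd}. When it fails, $Y$ has a distinguished \'etale double cover, and their theorem holds after twisting by the associated sign local system. We write $L$ for this $\Z$-local system of rank one, and put $L=\Z$ in all other cases. Thus $\Def_Y\simeq\ST_Y$ for every $Y$, and the following definition makes sense in general.

\begin{definition}
Let $\OO_K$ be a complete discrete valuation ring of mixed characteristic with residue field $k$. A flat formal lift $\X/\Spf(\OO_K)$ of $Y$ is \emph{canonical} (resp.\ \emph{quasicanonical}) if its class in $\pi_0\ST_Y(\Spf\OO_K)$ is zero (resp.\ torsion). It is \emph{potentially canonical} if it becomes canonical over the ring of integers of a finite extension of $K$.
\end{definition}

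Potentially canonical lifts are canonical if $\HH^d_\et(\Yb,(L\otimes\G_m)^\wedge)$ is torsionfree, and so in particular under Moore's hypotheses; see Proposition \ref{coordinate}.

\subsection{Statement of results}

Fix $\OO_K$ as above, with no condition on its ramification. Put $K_0=W[1/p]$, let $C$ be a completed algebraic closure of $K$, and let $\breve K\subset C$ be the completion of the maximal unramified extension.

\begin{thmx}\label{thmA}
Let $Y$ be any Bloch--Kato $2$-ordinary Calabi--Yau variety of dimension $d$ over $k$, and let $\X/\Spf(\OO_K)$ be a flat formal lift. Put
\[V=\HH^d_\et(\X_C,L\otimes\Q_p),\qquad D=\HH^d_\cris(Y/K_0,L),\]
and give $D_K\simeq\HH^d_\dR(\X_K/K,L)$ the Hodge filtration. The following are equivalent:
\begin{enumerate}
\item $\X$ is quasicanonical.
\item The slope $1$ part $D^{(1)}$ of $D$ lies in $\Fil^1D_K$.
\item $V$ has a subrepresentation $N(-1)$, with $N$ unramified, such that $1$ is not a Hodge--Tate weight of $V/N(-1)$.
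\end{enumerate}
\end{thmx}

\begin{remark}
For odd $p$ we have $L=\Z$, so this is \cite[Theorem A]{Moore} with its hypotheses (i) and (ii) deleted. For $p=2$ the statement becomes false if $L$ is omitted (\S\ref{examples}).
\end{remark}

Rational invariants cannot separate the canonical lift from the other quasicanonical lifts. Our second result does this with integral ones. Put
\[U=\HH^d_\et(\Yb,L\otimes\Z_p),\quad M=\HH^d_\syn(\Yb,L\otimes\Z_p(1)),\quad E=\HH^d_\syn(\X_{\OO_C},L\otimes\Z_p(1)).\]
The $\Z_p$-module $U$ is free of rank one and $M$ is finitely generated. Put $Q=1+\m_{\breve K}$. The class of $\X$ in $\ST_Y$ induces a homomorphism
\[q\colon M\longrightarrow U\otimes_{\Z_p}Q,\]
the \emph{Serre--Tate coordinate} of $\X$. Let $\widetilde Q$ be the group of sequences $(x_n)_{n\ge0}$ in $1+\m_C$ with $x_{n+1}^p=x_n$ and $x_0\in Q$. The \emph{Kummer extension of $q$} is the pullback along $q$ of the exact sequence of $G_K$-modules
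\[0\to U(1)\to U\otimes\widetilde Q\to U\otimes Q\to0.\]
Finally, let $T=\HH^d_\et(\X_C,L\otimes\Z_p)/\tors$. Let $T_{\le1}\subseteq T$ be the largest subrepresentation with Hodge--Tate weights at most $1$, and let $F\subseteq T$ be the image of $E(-1)$. By \cite[Theorem 10.1]{BMS2}, $F$ is the step of the nearby cycles filtration on $T$ that comes from $\tau_{\le1}$.

\begin{thmx}\label{thmB}
Let $Y$ and $\X$ be as in Theorem \ref{thmA}.
\begin{enumerate}
\item The $G_K$-module $E$ is the Kummer extension of $q$. The natural map $E(-1)\to T_{\le1}$ has finite kernel and cokernel, and it is an isomorphism if $\HH^d_\cris(Y/W)$ is torsionfree.
\item $\X$ is potentially canonical if and only if $U$ is a $G_K$-equivariant direct summand of $F$. If $p>d$, or if $\HH^d_\cris(Y/W)$ is torsionfree, one may replace $F$ by $T_{\le1}$.
\item Suppose that $\HH^d_\cris(Y/W)$ and $\HH^{d+1}_\cris(Y/W)$ are torsionfree. Then $\X$ is canonical if and only if $T_{\le1}$ is a direct sum of Tate twists of unramified $\Z_p$-representations.
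\end{enumerate}
\end{thmx}

\begin{remark}
\begin{enumerate}
\item Part (3) extends Taelman's criterion for K3 surfaces \cite[Theorem C]{Tae} to all dimensions. One cannot ask for all of $T$ to split, by \cite[Theorem B]{Moore}.
\item The word ``potentially'' cannot be dropped from part (2); see \S\ref{examples}. However, the syntomic \emph{complex} with its Galois action determines $\X$, and so detects the canonical lift, with no hypothesis at all (Proposition \ref{torelli}).
\item We do not know whether $F$ may be replaced by $T_{\le1}$ in part (2) when $p\le d$ and $\HH^d_\cris(Y/W)$ has torsion.
\end{enumerate}
\end{remark}

Moore's proof uses the Beilinson fibre square and an inequality of Yang \cite{Yang}. We use neither, and deduce both theorems from a computation of $E$. This module plays the role of the Tate module of Artin--Mazur's enlarged formal group \cite[\S IV]{AM}, which Nygaard and Taelman used for K3 surfaces. We compare it with \'etale cohomology by means of $\Ainf$-cohomology \cite{BMS1}; for projective varieties with fully ordinary reduction, the rational comparison goes back to Bloch--Kato \cite[\S9]{BK}. In \S\ref{sec:complements} we show that the Hodge filtration computes $\log q$, and that lifts of CM-type are quasicanonical.

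\subsection{Terminology and conventions}

As in \cite{BT,Moore}, ``Calabi--Yau'' means smooth, proper and geometrically irreducible with trivial canonical bundle. Lifts come with an identification of their special fibre with $Y$. Complexes are indexed cohomologically, their tensor products are derived, and $(-)^\wedge$ is derived $p$-completion. We take
\[\RG_\syn(-,L\otimes\Z_p(1))=\RG_\et(-,L\otimes\G_m)^\wedge[-1]\]
as a definition; it agrees with the usual one by \cite[Theorem 7.5.6]{BL}. When $L\ne\Z$, rational cohomology with coefficients in $L$ is the anti-invariant part of the cohomology of the double cover. The representation $\Q_p(-1)$ has Hodge--Tate weight $1$, and $I_K\subset G_K$ is the inertia group. We ignore the universal signs that come from shifting triangles.

\section{The Serre--Tate domain in the presence of torsion}\label{sec:ST}

\begin{notation}
From now on, $Y$ is a Bloch--Kato $2$-ordinary Calabi--Yau variety of dimension $d\ge1$, with structure morphism $f\colon Y\to S=\Spec k$.
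\end{notation}

\subsection{Recollections}

Bloch--Kato $2$-ordinarity means that the sheaves of exact forms $B^1_Y$ and $B^2_Y$ have no cohomology. It implies that the maps
\begin{align}
\RG(\Yb,\F_p)\otimes\kb&\longrightarrow\RG(\Yb,\OO),\label{ord1}\\
\dlog\colon\RG(\Yb,\G_m/p)\otimes\kb&\longrightarrow\RG(\Yb,\Omega^1)\label{ord2}
\end{align}
are equivalences \cite[\S7]{BK}, \cite[Proposition 8.11]{BT}. Moreover,
\begin{equation}\label{ord3}
\HH^*(\Yb,\tau_{\le i}\Omega^\bullet)\to\HH^*(\Yb,\Omega^\bullet)\quad\text{is injective for }i=0,1,
\end{equation}
because the composite $\tau_{\le i}\Omega^\bullet\to\Omega^\bullet\to\Omega^{\le i}$ has cone $B^{i+1}[-i]$.

\subsection{The orientation character}

The group $\HH^d_\et(\Yb,\Z_p)$ was known to be infinite when $\HH^{d-1}(Y,\OO)=0$ \cite{PZ}, and under hypotheses on crystalline torsion (see for instance \cite{Bau}). To treat the general case, we imitate the construction of the dualising module of a Poincar\'e pro-$p$ group \cite[I, \S\S3.5, 4.5]{Serre}.

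\begin{proposition}\label{orientation}
Suppose that $k=\kb$. There is a unique continuous character $\chi\colon\pi_1(Y)\to1+p\Z_p$ for which $\HH^d_\et(Y,\Z_p(\chi))$ is infinite, and this group is then free of rank one. The character $\chi$ has finite order. Hence $\chi=1$ if $p$ is odd, and $\chi^2=1$ if $p=2$.

If $\chi\ne1$ and $\widetilde Y\to Y$ is the corresponding double cover, then $\HH^d_\et(\widetilde Y,\Z_2)\cong\Z_2$, and the covering involution acts on it by $-1$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the maximal pro-$p$ quotient of $\pi_1(Y)$, and regard finite $p$-primary $\Pi$-modules $N$ as sheaves on $Y$. Each is an iterated extension of copies of $\F_p$, so $\HH^i(Y,N)=0$ for $i>d$ by \eqref{ord1}. If $pN=0$, the same d\'evissage gives $\HH^i(Y,N)\otimes k\cong\HH^i(Y,N\otimes\OO_Y)$. Since $\omega_Y$ is trivial, Serre duality shows that the cup product
\begin{equation}\label{PD}
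\HH^i(Y,N)\times\HH^{d-i}(Y,N^\vee)\to\HH^d(Y,\F_p)\cong\F_p
\end{equation}
is perfect for such $N$.

The contravariant functor $N\mapsto\Hom(\HH^d(Y,N),\Q_p/\Z_p)$ is left exact, so it equals $\Hom_\Pi(-,J)$ for a discrete $p$-primary torsion $\Pi$-module $J$. For an open normal subgroup $P\subset\Pi$ with corresponding cover $Y_P$, taking $N=\Z/p^n[\Pi/P]$ shows that $J[p^n]^P$ is dual to $\HH^d(Y_P,\Z/p^n)$. By \eqref{PD}, $J[p]^P\cong\HH^0(Y_P,\F_p)=\F_p$ for every $P$, so $J[p]\cong\F_p$. The sequence $0\to\Z/p^n\to\Z/p^{n+1}\to\F_p\to0$ and \eqref{PD} give exact sequences
\[J[p^{n+1}]^P\xrightarrow{\ p\ }J[p^n]^P\longrightarrow\HH^{d-1}(Y_P,\F_p)^\vee\cong\HH^1(Y_P,\F_p)=\Hom(P,\F_p).\]
As $P$ shrinks, the transition maps on the right are restrictions, and their colimit is zero. So $J$ is divisible. It follows that $J\cong\Q_p/\Z_p$, with $\Pi$ acting through a character $\chi$. For any character $\psi\colon\Pi\to1+p\Z_p$, we obtain
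\[\HH^d(Y,\Z_p(\psi))\cong\Z_p/\bigl(\psi(g)-\chi(g):g\in\Pi\bigr).\]
This proves the first assertion. Once $\chi$ is known to have finite order, the last assertion follows by taking $P=\ker\chi$.

For the finiteness, choose a model of $Y$, with a rational point, over a finitely generated field $k_0$. As $Y$ is proper, its fundamental group and \'etale cohomology do not change under extension of algebraically closed fields, so we may assume $k=\overline{k_0}$. By uniqueness, $\chi$ is fixed by $G_{k_0}$, and so it factors through the coinvariants $\pi_1^{\mathrm{ab}}(Y)_{G_{k_0}}$. This group is finite for every smooth, proper, geometrically connected variety with a rational point over a finitely generated field, by Katz--Lang \cite[Theorem 2]{KL}.
\end{proof}

Return to a general $k$. If the character $\chi$ of $\Yb$ is trivial, put $L=\Z$. Otherwise $p=2$, and $\chi\in\HH^1(\Yb,\F_2)$ is $G_k$-invariant. Since $\HH^2(G_k,\F_2)=0$, it comes from a double cover $\widetilde Y\to Y$, and we let $L$ be the sign local system of this cover. Two choices differ by a character of $G_k$, which affects none of our statements. In all cases $L/p$ is trivial, so twisting by $L$ does not change \eqref{ord1} or \eqref{ord2}.

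\subsection{The Serre--Tate coordinate}

We work in the $p$-complete derived category of $S_\et$, and put
\[\mathcal U^\bullet=(\RR f_*L)^\wedge,\qquad\mathcal M^\bullet=\RR f_*(L\otimes\G_m)^\wedge[-1].\]
By \eqref{ord1} and \eqref{ord2}, their completed stalks $U^\bullet$ and $M^\bullet$ are perfect $\Z_p$-complexes, concentrated in degrees $\le d$ and $\le d+1$ respectively. We have $U=\HH^d(U^\bullet)$, which is free of rank one, and $M=\HH^d(M^\bullet)$. Put $M'=\HH^{d+1}(M^\bullet)$. We also view these $G_k$-modules as lisse sheaves on $S$.

For an artinian local $W$-algebra $A$ with residue field $k$, let $\mathcal Q_A$ be the sheaf $k'\mapsto1+\m_{A\otimes_WW(k')}$. If $X/A$ lifts $Y$, then d\'evissage to \eqref{ord1} shows that the inclusion of constants gives
\begin{equation}\label{constants}
\mathcal U^\bullet\otimes\mathcal Q_A\simeq\RR f_*\bigl(L\otimes(1+\m_A\OO_X)\bigr).
\end{equation}
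The sequence $1\to1+\m_A\OO_X\to\OO_X^\times\to\OO_Y^\times\to1$ therefore has a connecting map $\partial\colon\mathcal M^\bullet\to\mathcal U^\bullet\otimes\mathcal Q_A$. Composing with the truncation $\mathcal U^\bullet\to U[-d]$ defines
\[\mathrm{st}_Y\colon\Def_Y(A)\longrightarrow\ST_Y(A):=\Map(\mathcal M^\bullet,U\otimes\mathcal Q_A[-d]).\]

\begin{proposition}\label{twistedST}
The map $\mathrm{st}_Y$ is an equivalence.
\end{proposition}

\begin{proof}
For $L=\Z$, this is the period map of \cite[\S8]{BT}, and the statement is \cite[Theorem B]{BT}. Otherwise, let $\Delta$ be the group of the cover $\pi\colon\widetilde Y\to Y$. The sheaf $\pi_*B^r_{\widetilde Y}=B^r_Y\otimes\pi_*\F_2$ is an extension of $B^r_Y$ by itself, so $\widetilde Y$ is a Bloch--Kato $2$-ordinary Calabi--Yau variety. By Proposition \ref{orientation}, the first case applies to $\widetilde Y$. The construction of $\mathrm{st}_{\widetilde Y}$ is functorial in isomorphisms of $\widetilde Y$, so \'etale descent gives
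\[\Def_Y(A)\simeq\Def_{\widetilde Y}(A)^{h\Delta}\simeq\ST_{\widetilde Y}(A)^{h\Delta}.\]
Mark the objects attached to $\widetilde Y$ with a tilde. Since $\Delta$ acts trivially on $\widetilde U\otimes\sgn$, the right-hand side is
\[\Map\bigl((\widetilde{\mathcal M}^\bullet\otimes\sgn)_{h\Delta},\ \widetilde U\otimes\sgn\otimes\mathcal Q_A[-d]\bigr).\]
For a sheaf $\mathcal F$ on $Y_\et$ we have $(\pi_*\pi^*\mathcal F\otimes\sgn)_{h\Delta}=L\otimes\mathcal F$, naturally in $\mathcal F$. The functor $(\RR f_*-)^\wedge$ commutes with homotopy orbits, because $f$ has finite $p$-cohomological dimension. Hence $(\widetilde{\mathcal M}^\bullet\otimes\sgn)_{h\Delta}=\mathcal M^\bullet$ and $(\widetilde{\mathcal U}^\bullet\otimes\sgn)_{h\Delta}=\mathcal U^\bullet$, and the latter gives $\widetilde U\otimes\sgn=U$. By naturality these identifications respect the connecting maps, so the resulting equivalence is $\mathrm{st}_Y$.
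\end{proof}

Put $\mathcal Q=\varprojlim_n\mathcal Q_{\OO_K/\m^n}$. Its completed stalk is $Q$, and $\RG(S_\et,\mathcal Q)=1+\m_K$. A formal lift $\X$ has a class
\[c(\X)\in\pi_0\ST_Y(\Spf\OO_K)=\pi_0\varprojlim_n\ST_Y(\OO_K/\m^n)=\Hom(\mathcal M^\bullet,U\otimes\mathcal Q[-d]).\]
Its Serre--Tate coordinate is $q=\HH^d(c(\X))$. Both $c(\X)$ and $q$ are compatible with extension of $K$.

\begin{proposition}\label{coordinate}
There is an exact sequence
\begin{equation}\label{STseq}
0\to\Ext^1(M'_\tors,U\otimes\mathcal Q)\to\pi_0\ST_Y(\Spf\OO_K)\to\Hom_{G_k}(M,U\otimes Q),
\end{equation}
whose last map is surjective if $k=\kb$. A lift is quasicanonical if and only if $q$ is torsion, and it is potentially canonical if and only if $q=0$. If $M'$ is torsionfree, potentially canonical lifts are canonical.
\end{proposition}

\begin{proof}
The triangle $\tau_{\le d}\mathcal M^\bullet\to\mathcal M^\bullet\to M'[-d-1]$ gives \eqref{STseq} with $M'$ in place of $M'_\tors$. The next term is $\Ext^2(M',U\otimes\mathcal Q)$, which vanishes for $k=\kb$.

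Let $N=M'/\tors$. As in \cite[\S2.2]{Moore}, the complex $\RR\!\Hom(N,U\otimes\mathcal Q_{\OO_K/\m^n})$ is an iterated extension of copies of $\RG(S_\et,N^\vee\otimes U\otimes\OO_S)$, which is concentrated in degree $0$. So these complexes lie in degree $0$ and have surjective transition maps. Hence $\Ext^i(N,U\otimes\mathcal Q)=0$ for $i>0$, and we may replace $M'$ by $M'_\tors$.

The first term of \eqref{STseq} is killed by a power of $p$, which gives the criterion for quasicanonical lifts. After a finite unramified extension, $G_k$ acts trivially on $M'_\tors\otimes U^\vee$, and this term becomes a finite sum of groups $(1+\m_K)\otimes\Z/p^a$. Each of its elements then dies in a further finite extension. So $q=0$ implies that $\X$ is potentially canonical. The converse holds because $Q$ injects into its analogue for any finite extension of $K$.
\end{proof}

\begin{remark}\label{torsionfree}
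If $\HH^d_\cris(Y/W)$ is torsionfree, then $L=\Z$. If $\HH^{d+1}_\cris(Y/W)$ is torsionfree as well, then so is $M'$. To see this, consider the natural map $\HH^d_\et(\Yb,\Z_p)\to\HH^d_\cris(\Yb)$ and the Chern class map $M'\to\HH^{d+1}_\cris(\Yb)$. Mapping further to de Rham cohomology and using \eqref{ord1}--\eqref{ord3}, we find that both are injective modulo $p$. A finitely generated $\Z_p$-module with such a map to a torsionfree module has all its torsion divisible by $p$, and so is torsionfree.
\end{remark}

\section{Characterisation and the Kummer extension}

\begin{notation}
Fix a lift $\X/\Spf(\OO_K)$. For $R=\OO_{\breve K}$ or $\OO_C$, let $\sA_R$ be the structure sheaf of the formal scheme $\X_R$, viewed on $\Yb_\et$. We abbreviate $\sA=\sA_{\OO_C}$ and $Q_C=1+\m_C$. For a complex of sheaves $\mathcal F$ on $\Yb_\et$, put $\hRG(\mathcal F)=\RG(\Yb,L\otimes\mathcal F)^\wedge$.
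\end{notation}

For an abelian group $B$, viewed as a constant sheaf, a free resolution shows that $\RG(\Yb,L\otimes B)=\RG(\Yb,L)\otimes B$. As $U^\bullet$ is perfect, this gives $\hRG(B)=U^\bullet\otimes_{\Z_p}B^\wedge$.

\begin{lemma}\label{units}
Let $R$ be as above and let $0\ne a\in\m_R$. The inclusions of constants induce equivalences
\[U^\bullet\otimes R\simeq\hRG(\sA_R),\quad U^\bullet\otimes(1+aR)\simeq\hRG(1+a\sA_R),\quad U^\bullet\otimes(1+\m_R)^\wedge\simeq\hRG(1+\m_R\sA_R).\]
\end{lemma}

\begin{proof}
The first map is a map of perfect complexes over the local ring $R$, and it reduces to \eqref{ord1} over the residue field. For the second, filter by the subsheaves $1+a^n\sA_R$. The graded pieces are copies of the quasicoherent sheaf $\sA_R/a$, so the first equivalence gives the claim for each finite quotient. These quotients have no higher cohomology on affines, and the filtration is complete on sections over affines, so we may pass to the limit. The third map is the completed filtered colimit of the second over $a$.
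\end{proof}

Put $E^\bullet=\hRG(\sA^\times)[-1]$, so that $E=\HH^d(E^\bullet)$. The middle term of
\begin{equation}\label{kummerC}
0\to\Z_p(1)\to\varprojlim_{x\mapsto x^p}Q_C\to Q_C\to0
\end{equation}
is uniquely $p$-divisible, so $Q_C^\wedge=\Z_p(1)[1]$. By Lemma \ref{units}, reduction modulo $\m_C$ gives a triangle
\begin{equation}\label{triangle}
U^\bullet(1)\to E^\bullet\to M^\bullet.
\end{equation}

\begin{proposition}\label{kummer}
The sequence
\begin{equation}\label{ext}
0\to U(1)\to E\to M\to0
\end{equation}
is exact and is $G_K$-equivariantly isomorphic to the Kummer extension of $q$. It splits equivariantly if and only if $q=0$. It splits equivariantly after inverting $p$ if and only if $q$ is torsion.
\end{proposition}

\begin{proof}
By naturality for $\X_{\OO_C}\to\X_{\OO_{\breve K}}$, the connecting map of \eqref{triangle} is the composite
\[M^\bullet\xrightarrow{\ \partial\ }U^\bullet\otimes Q\longrightarrow U^\bullet\otimes Q_C^\wedge.\]
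By \eqref{kummerC}, the fibre of $Q\to Q_C^\wedge$ is $\widetilde Q$. Taking fibres, we obtain a morphism of triangles
\[\begin{tikzcd}
U^\bullet(1)\arrow[r]\arrow[d,equal]&E^\bullet\arrow[r]\arrow[d]&M^\bullet\arrow[d,"\partial"]\\
U^\bullet(1)\arrow[r]&U^\bullet\otimes\widetilde Q\arrow[r]&U^\bullet\otimes Q.
\end{tikzcd}\]
Its construction involves no choices, so it is $G_K$-equivariant. Since $U^\bullet$ lies in degrees $\le d$ and $U$ is free, applying $\HH^d$ to the bottom row gives the short exact sequence $0\to U(1)\to U\otimes\widetilde Q\to U\otimes Q\to0$. In the top row, $E\to M$ is surjective because $\HH^{d+1}(U^\bullet)=0$, and $U(1)\to E$ is injective by comparison with the bottom row. As $\HH^d(\partial)=q$, the first assertion follows.

An equivariant map $M\to E$ lifting multiplication by $p^a$ is thus the same as an equivariant lift of $p^aq$ to $U\otimes\widetilde Q$. Inertia acts trivially on $M$ and $U$, so such a lift takes values in $U\otimes\widetilde Q^{I_K}$. But $\widetilde Q^{I_K}=\varprojlim_{x\mapsto x^p}Q=0$, since $\breve K$ is discretely valued. Hence the lift exists if and only if $p^aq=0$. This gives both splitting criteria.
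\end{proof}

We next compare $E$ with \'etale cohomology. Let $\nu$ be the projection from the pro-\'etale site of $\X_C$ to $\Yb_\et$. The pro-\'etale Kummer sequence gives a map
\[\kappa\colon\sA^\times[-1]\to\tau_{\le1}\RR\nu_*\widehat\Z_p(1),\]
and hence an equivariant map $\alpha\colon E\to\HH^d_\et(\X_C,L\otimes\Z_p(1))$. On the constants $Q_C\subset\sA^\times$, the map $\kappa$ is given by the connecting map of \eqref{kummerC}. In particular, $\alpha$ restricts to the specialisation map on $U(1)$.

Choose a compatible system $\epsilon=(\zeta_{p^n})$ of primitive roots of unity. We use it to trivialise Tate twists whenever the Galois action plays no role. Put $\mu=[\epsilon]-1\in\Ainf$ and $\varpi=\zeta_p-1$, and let
\[A\Omega=L\eta_\mu\RR\nu_*\mathbb A_{\mathrm{inf}},\qquad\tOm=L\eta_\varpi\RR\nu_*\widehat\OO^+.\]
We need the following facts. For the versions on the \'etale site, see also \cite[\S\S2, 4]{CK}.

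\begin{theorem}[{\cite[Theorems 5.7, 8.3, 9.2, 14.1, 14.3, 14.5]{BMS1}}]\label{BMS}\leavevmode
\begin{enumerate}
\item There are equivalences $A\Omega\otimes_{\tilde\theta}\OO_C\simeq\tOm$, induced by $\tilde\theta\colon\mathbb A_{\mathrm{inf}}\to\widehat\OO^+$, and $A\Omega\otimes_\theta\OO_C\simeq\Omega^\bullet_{\X_{\OO_C}}$. In particular, $\tOm\otimes_{\OO_C}\kb\simeq\Omega^\bullet_{\Yb}$ as complexes of abelian sheaves.
\item There are isomorphisms $\mathcal H^i(\tOm)\cong\Omega^i_{\X_{\OO_C}}$.
\item $\RG(\Yb,A\Omega)$ is a perfect $\Ainf$-complex, and the natural maps
\[\RG(\Yb,A\Omega)\to\RG(\X_C,\mathbb A_{\mathrm{inf}})\leftarrow\RG_\et(\X_C,\Z_p)\otimes\Ainf\]
become equivalences after inverting $\mu$. The analogous maps for $\tOm$, $\widehat\OO^+$ and $\OO_C$ become equivalences after inverting $p$.
\item If $\HH^d_\cris(Y/W)$ is torsionfree, then so is $\HH^d_\et(\X_C,\Z_p)$, and $\HH^d(\Yb,A\Omega)$ is a finite free $\Ainf$-module.
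\end{enumerate}
\end{theorem}

If a complex $\mathcal K$ lies in degrees $\ge0$ and $\mathcal H^0(\mathcal K)$ has no $t$-torsion, there are natural maps $\tau_{\le1}\mathcal K\to L\eta_t\mathcal K\to\mathcal K$ whose composite is $t$ times the canonical map \cite[Lemmas 6.9, 6.10]{BMS1}. The first is multiplication by $t$ on $\mathcal H^0$. On $\mathcal H^1$ it is the projection to $\mathcal H^1(\mathcal K)/\mathcal H^1(\mathcal K)[t]=\mathcal H^1(L\eta_t\mathcal K)$. Composing it with $\kappa$, for $t=\mu$ and $t=\varpi$, we obtain compatible maps
\[\gamma\colon\sA^\times[-1]\to A\Omega,\qquad\bar\gamma\colon\sA^\times[-1]\to\tau_{\le1}\tOm.\]
We normalise the isomorphism in Theorem \ref{BMS}(2) so that
\begin{equation}\label{dlog}
\mathcal H^1(\bar\gamma)=\dlog.
\end{equation}
This is possible after inverting $p$ by \cite[Lemma 3.24]{Sch2}. It is then possible integrally, because the Kummer classes of toric coordinates form a local basis of $\mathcal H^1(\tOm)$ \cite[Proposition 8.9, Corollary 8.13]{BMS1}.

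\begin{proposition}\label{rational}
There is an equivalence $M^\bullet\otimes\OO_C\simeq\RG(\X_{\OO_C},L\otimes\Omega^1)[-1]$. The map $\alpha[1/p]$ is injective. If $V'\subseteq V$ denotes the image of $E[1/p](-1)$, then all Hodge--Tate weights of $V/V'$ are at least $2$.
\end{proposition}

\begin{proof}
The restriction of $\bar\gamma$ to constants factors as
\[Q_C[-1]\to\Z_p(1)\cong\Z_p\xrightarrow{\ \varpi\ }\sA=\mathcal H^0(\tOm).\]
By \eqref{dlog}, the induced map on cofibres is $\dlog\colon(\sA^\times/Q_C)[-1]\to\Omega^1_{\X_{\OO_C}}[-1]$. Lemma \ref{units} shows that reduction modulo $\m_C$ identifies $\hRG(\sA^\times/Q_C)[-1]$ with $M^\bullet$. Applying $\hRG$ and extending scalars, we get a morphism of triangles
\[\begin{tikzcd}
U^\bullet\otimes\OO_C\arrow[r]\arrow[d,"\varpi"]&E^\bullet\otimes\OO_C\arrow[r]\arrow[d,"\bar\gamma"]&M^\bullet\otimes\OO_C\arrow[d,"\dlog"]\\
\hRG(\sA)\arrow[r]&\hRG(\tau_{\le1}\tOm)\arrow[r]&\hRG(\Omega^1_{\X_{\OO_C}})[-1].
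\end{tikzcd}\]
The right arrow is a map of perfect $\OO_C$-complexes which reduces to \eqref{ord2}, so it is an equivalence. The left arrow is $\varpi$ times an equivalence. Hence the middle arrow is an equivalence after inverting $p$.

By Theorem \ref{BMS}(2) and (3), applied to the double cover if necessary, the truncations of $\tOm$ give a spectral sequence
\[\HH^i(\X_C,L\otimes\Omega^j)\Rightarrow\HH^{i+j}_\et(\X_C,L\otimes\Q_p)\otimes C.\]
The Hodge--Tate decomposition \cite[Corollary 1.8]{Sch1} forces it to degenerate, for dimension reasons. So $\HH^d(\hRG(\tau_{\le1}\tOm))[1/p]$ injects into $V\otimes C$. The resulting injection $E\otimes C\to V\otimes C$ is $\varpi\alpha$, and therefore $\alpha[1/p]$ is injective.

By \eqref{ext}, $V'$ is an extension
\begin{equation}\label{extQ}
0\to U[1/p]\to V'\to M[1/p](-1)\to0,
\end{equation}
where $U$ and $M$ are unramified. The outer arrows of the diagram show that $U$ and $M$ have ranks $\dim\HH^d(\X_C,L\otimes\OO)$ and $\dim\HH^{d-1}(\X_C,L\otimes\Omega^1)$. These are the multiplicities of the weights $0$ and $1$ in $V$, so neither weight occurs in $V/V'$.
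\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Propositions \ref{coordinate}, \ref{kummer} and \ref{rational}, condition (1) holds if and only if \eqref{extQ} splits. We show that each of (2) and (3) is also equivalent to this.

The image of a section of \eqref{extQ} satisfies (3). Conversely, let $N(-1)$ be as in (3). It has weight $1$, so it maps to zero in $V/V'$ and meets $U[1/p]$ trivially. Its dimension is the multiplicity of the weight $1$ in $V$, which is the rank of $M$. So it splits \eqref{extQ}.

The representation $V$ is crystalline, with $D_\cris(V)=D$ as a filtered $\phi$-module \cite[Theorem 14.6]{BMS1}. Put $D'=D_\cris(V')$. The quotient $D/D'$ is weakly admissible with Hodge slopes $\ge2$, so its Newton slopes are $\ge2$. Hence $D'=D^{(0)}\oplus D^{(1)}$, and $D_\cris$ takes \eqref{extQ} to
\[0\to D^{(0)}\to D'\to D'/D^{(0)}\to0.\]
This sequence has a unique $\phi$-equivariant section, with image $D^{(1)}$. The filtration on $(D'/D^{(0)})_K$ has its only jump at $1$, so the section respects filtrations exactly when (2) holds. As $D_\cris$ is fully faithful on crystalline representations, (2) is equivalent to the splitting of \eqref{extQ}.
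\end{proof}

\section{The integral characterisation}

\subsection{The lattice $T_{\le1}$}

\begin{proposition}\label{saturated}
Suppose that $\HH^d_\cris(Y/W)$ is torsionfree. Then $E$ and $M$ are torsionfree, and $\alpha$ is injective with torsionfree cokernel.
\end{proposition}

\begin{proof}
We have $L=\Z$ by Remark \ref{torsionfree}. By Theorem \ref{BMS}(4), $T=\HH^d_\et(\X_C,\Z_p)$ and the $\Ainf$-module $\mathfrak M=\HH^d(\Yb,A\Omega)$ is finite free. Let $u$ generate $U$, put $x_0=u\otimes\epsilon\in E$, and let $x_1,\dots,x_r\in E$ lift a basis of $M/p$. Then $x_0,\dots,x_r$ generate $E$. Let $m_0\in\mathfrak M$ be the image of $u$ under the unit map of $A\Omega$, and put $m_i=\gamma(x_i)$ for $i\ge1$.

We claim that $m_0,\dots,m_r$ are part of a basis of $\mathfrak M$. Since $\mathfrak M$ is free over the local ring $\Ainf$, it is enough to show that their images in $\HH^d(\Yb,\mathcal K)$ are linearly independent, where $\mathcal K=\tOm\otimes_{\OO_C}\kb$. By Theorem \ref{BMS}(2) and flatness, $\mathcal H^j(\mathcal K)=\Omega^j_{\Yb}$. By Theorem \ref{BMS}(1) and \eqref{ord3}, we have inclusions
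\[\HH^d(\Yb,\OO)\subseteq\HH^d(\Yb,\tau_{\le1}\mathcal K)\subseteq\HH^d(\Yb,\mathcal K).\]
The image of $m_0$ spans the first space, by \eqref{ord1}. For $i\ge1$, the image of $m_i$ lies in the second space, and by \eqref{dlog} it projects to $\dlog(x_i)\in\HH^{d-1}(\Yb,\Omega^1)$. These $r$ classes are linearly independent by \eqref{ord2}, because $M/p$ injects into $\HH^{d-1}(\Yb,\G_m/p)$. This proves the claim.

Since $\mu$ is invertible in $C^\flat$, Theorem \ref{BMS}(3) gives $\mathfrak M\otimes_{\Ainf}C^\flat\cong(T/p)\otimes_{\F_p}C^\flat$. This isomorphism sends $m_0$ to $\alpha(x_0)$, and $m_i$ to $\mu\,\alpha(x_i)$ for $i\ge1$. Hence $\alpha(x_0),\dots,\alpha(x_r)$ are linearly independent in $T/p$, so they are part of a basis of $T$. Thus $x_0,\dots,x_r$ is a basis of $E$, and all the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Proposition \ref{rational} shows that $T_{\le1}=T\cap V'$ and that $F=E(-1)/\tors$. Part (1) therefore follows from Propositions \ref{kummer} and \ref{saturated}.

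By Propositions \ref{coordinate} and \ref{kummer}, $\X$ is potentially canonical if and only if $U(1)\to E$ has an equivariant retraction. Any retraction factors through $E/\tors$, which gives the first sentence of (2). If $\HH^d_\cris(Y/W)$ is torsionfree, then $F=T_{\le1}$. This covers curves, so for the rest of (2) we may assume that $p>d$ and that $p$ is odd. A retraction $T_{\le1}\to U$ restricts to one on $F$. It remains to construct a retraction on $T_{\le1}$ when $\X$ is potentially canonical.

In that case, $\X$ agrees over a finite extension $K'$ with the base change of the canonical lift $\X^{\mathrm{can}}/W$. This identifies the groups $U\subseteq T_{\le1}\subseteq T$ attached to the two lifts. For a smooth proper formal scheme over a base of absolute ramification index $e$, Li and Liu show that the specialisation map on $\HH^i_\et(-,\Z/p^n)$ is injective whenever $e(i-1)<p-1$ \cite{LL}. Applying this to $\X^{\mathrm{can}}$, we see that $U/p^n\to\HH^d_\et(\X_C,\Z/p^n)$ is injective for all $n$. If a generator $u$ of $U$ were divisible by $p$ in $T$, then $p^{n-1}u$ would be in the kernel for large $n$. So $T\cap U[1/p]=U$.

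Choose $g\in I_{K_0}$ on which the cyclotomic character takes the value $-1$, and let it act through $\X^{\mathrm{can}}$. The sequence \eqref{extQ} splits for $\X^{\mathrm{can}}$, and $(1+g)/2$ is the corresponding projector $V'\to U[1/p]$. As $p$ is odd, it carries $T_{\le1}$ into $T\cap U[1/p]=U$. There is only one $I_{K'}$-equivariant projector onto $U[1/p]$. So this one coincides with the $G_K$-equivariant projector for $\X$, which exists because $q=0$. This proves (2).

Under the hypotheses of (3), potentially canonical lifts are canonical, by Remark \ref{torsionfree} and Proposition \ref{coordinate}. Moreover, $T_{\le1}$ is an extension of the torsionfree module $M(-1)$ by $U$, so $(T_{\le1})^{I_K}=U$. It is therefore a sum of Tate twists of unramified representations exactly when this extension splits, and (3) follows from (2).
\end{proof}

\subsection{Recovering the lift}

The module $E$ does not see the first term of \eqref{STseq}. We now show that the complex $E^\bullet$ does. Let $j\colon(\Spec K)_\et\to S_\et$ be the morphism of topoi given by $G_K\to G_k$. In the $p$-complete derived category of $(\Spec K)_\et$, let $\mathcal E^\bullet$ be the completed sheafification of
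\[K'\mapsto\RG(\X_{\OO_{K'}},L\otimes\G_m)[-1].\]
Passing to the limit in \eqref{constants} for each $\OO_{K'}$, and using $(1+\m_{\overline K})^\wedge=\Z_p(1)[1]$, we obtain a triangle
\[j^*\mathcal U^\bullet(1)\to\mathcal E^\bullet\to j^*\mathcal M^\bullet.\]
Its completed stalk is \eqref{triangle}. Let $e(\X)\in\Hom(j^*\mathcal M^\bullet,j^*U(1)[1-d])$ be its connecting map, followed by truncation.

\begin{proposition}\label{torelli}
Two lifts $\X,\X'$ of $Y$ to $\Spf(\OO_K)$ are isomorphic if and only if $e(\X)=e(\X')$. The lift $\X$ is canonical if and only if $e(\X)=0$.
\end{proposition}

\begin{proof}
As in the proof of Proposition \ref{kummer}, $e(\X)$ is the composite of $j^*c(\X)$ with the Kummer map $j^*\mathcal Q\to\Z_p(1)[1]$. By adjunction, $c(\X)\mapsto e(\X)$ is therefore the homomorphism induced by
\[\mathcal Q\to\RR j_*\Z_p(1)[1]=(\RR j_*\G_m)^\wedge.\]
The maximal unramified extension $K^{\mathrm{nr}}$ is a $C_1$ field, so $\RR j_*\G_m$ is the $G_k$-module $(K^{\mathrm{nr}})^\times$ in degree $0$. A uniformiser of $K$ and the Teichm\"uller section decompose this module as $\Z\times\kb^\times\times\mathcal Q$. So the displayed map has a retraction, and $c(\X)\mapsto e(\X)$ is injective. We conclude by Proposition \ref{twistedST}.
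\end{proof}

\section{Complements}\label{sec:complements}

\subsection{The Hodge filtration computes $\log q$}

Condition (2) of Theorem \ref{thmA} is the vanishing case of an exact formula. For abelian varieties and K3 surfaces, formulas of this kind are in \cite{Katz,DI}. Our proof follows Berthelot--Ogus's argument for lifting line bundles \cite[Theorem 3.8]{BO}.

Assume $k=\kb$. On the crystalline site of a scheme $Z$, take the connecting map of $1\to1+\mathcal J\to\OO_\cris^\times\to\OO_Z^\times\to1$ and compose it with the divided power logarithm. This defines the Chern class map $c_1$, and in particular a map $c_1\colon M\to D^{\phi=p}$.

\begin{proposition}
The composite
\[M\xrightarrow{\ c_1\ }D\longrightarrow D_K/\Fil^1=\HH^d(\X_K,L\otimes\OO)\cong U\otimes_{\Z_p}K\]
is $(1\otimes\log)\circ q$.
\end{proposition}

\begin{proof}
Let $\X_1=\X\otimes\OO_K/p$ and let $i\colon Y\to\X_1$ be the inclusion. For large $n$, the $n$th power of Frobenius on $\X_1$ factors as $i\circ\rho$ with $\rho\colon\X_1\to Y$, and $\rho\circ i$ is then the $n$th power of Frobenius on $Y$. The Berthelot--Ogus isomorphism \cite[\S2]{BO} sends $\phi^n(y)$ to
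\[\rho^*y\in\HH^d_\cris(\X_1/\OO_K,L)[1/p]=\HH^d_\dR(\X_K/K,L).\]
For $x\in M$, it therefore sends $c_1(x)$ to $p^{-n}c_1(\rho^*x)$.

The projection to $\HH^d(\X,L\otimes\OO)$ is evaluation on the divided power thickening $\X_1\subset\X$. So it takes $c_1(\rho^*x)$ to $\log\partial_1(\rho^*x)$, where $\partial_1$ is the connecting map of $1\to1+p\OO_\X\to\OO_\X^\times\to\OO_{\X_1}^\times\to1$. By Lemma \ref{units}, $\partial_1(\rho^*x)$ lies in $U\otimes(1+p\OO_K)$, on which $\log$ acts as $1\otimes\log$. By naturality, its image in $U\otimes Q$ is $q(i^*\rho^*x)=q(p^nx)$. Dividing by $p^n$ gives the formula.
\end{proof}

\subsection{Lifts of CM-type}

Canonical lifts need not be of CM-type \cite[Theorem B]{Moore}. There is, however, an implication in the other direction.

\begin{proposition}
If an open subgroup of $G_K$ acts on $V$ through an abelian quotient, then $\X$ is quasicanonical.
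\end{proposition}

\begin{proof}
Whether $q$ is torsion is unaffected by finite extension, so we may assume that $G_K$ acts through an abelian quotient. Choose $g\in I_K$ on which the cyclotomic character is nontrivial. It acts on the two ends of \eqref{extQ} by distinct scalars. Its eigenspaces in $V'$ are $G_K$-stable, so they split \eqref{extQ}.
\end{proof}

\subsection{Examples with torsion}\label{examples}

Let $k=\kb$, let $B$ be an ordinary elliptic curve over $k$, and let $t\in B(k)$ have order $p$. Let a generator of $\Delta=\Z/p$ act on $Z=(B\otimes_\Z\Z[\zeta_p])\times B$ by $(x,y)\mapsto(\zeta_px,y+t)$. The action is free. It is trivial on $\HH^0(Z,\omega_Z)$, since $k$ has no nontrivial $p$th roots of unity. So $Y=Z/\Delta$ is a Calabi--Yau variety of dimension $d=p$. It is Bloch--Kato ordinary, because $\RG(Y,B^r_Y)=\RG(\Delta,\RG(Z,B^r_Z))=0$. The same construction, applied to the Serre--Tate lift of $B$, gives a lift $\X$ of $Y$ to $W$.

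Suppose that $p$ is odd. By \eqref{ord2} and Serre duality,
\[\dim_{\F_p}M'/p=\dim_k\HH^d(Y,\Omega^1)=\dim_k(\operatorname{Lie}Z)^\Delta=2.\]
In characteristic $0$ the same computation gives $\dim\HH^d(\X_C,\Omega^1)=1$, and this is the rank of $M'$ by Proposition \ref{rational}. So $M'=\HH^d_\et(Y,\G_m^\wedge)$ has torsion, and $Y$ is not covered by \cite[Theorem A]{Moore}. By \eqref{STseq}, $Y$ has lifts to every $\OO_K$ which are potentially canonical but not canonical.

If $p=2$, then $Y$ is Igusa's surface. Here $\Delta$ acts on $\HH^2_\et(Z,\Q_2)$ by $-1$, so $\widetilde Y=Z$ and $\HH^2_\et(Y,\Z_2)$ is finite. The first equivalence of Lemma \ref{units} also holds with $\Z$ in place of $L$, by the same proof. So the generic fibre of every lift has $\HH^2(\OO)=0$, and every lift satisfies the untwisted form of condition (2) of Theorem \ref{thmA}. On the other hand, $M$ has rank $\dim\HH^1(\X_C,L\otimes\Omega^1)=2$, so by Proposition \ref{coordinate} some lifts are not quasicanonical. The twist by $L$ in Theorem \ref{thmA} is therefore necessary.

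\begin{thebibliography}{BMS19}
\small

\bibitem[AZ21]{AZ} P.~Achinger and M.~Zdanowicz, \emph{Serre--Tate theory for Calabi--Yau varieties}, J. Reine Angew. Math. \textbf{780} (2021).

\bibitem[AM77]{AM} M.~Artin and B.~Mazur, \emph{Formal groups arising from algebraic varieties}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977).

\bibitem[Bau26]{Bau} J.~Baudin, \emph{On the global and local geometry of quasi-$F$-split varieties with trivial canonical bundle}, arXiv:2607.20272.

\bibitem[BO83]{BO} P.~Berthelot and A.~Ogus, \emph{$F$-isocrystals and de Rham cohomology I}, Invent. Math. \textbf{72} (1983).

\bibitem[BL22]{BL} B.~Bhatt and J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem[BMS18]{BMS1} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018).

\bibitem[BMS19]{BMS2} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{129} (2019).

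\bibitem[BK86]{BK} S.~Bloch and K.~Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES \textbf{63} (1986).

\bibitem[BT24]{BT} L.~Brantner and L.~Taelman, \emph{Deformations and lifts of Calabi--Yau varieties in characteristic $p$}, arXiv:2407.09256.

\bibitem[\v CK19]{CK} K.~\v Cesnavi\v cius and T.~Koshikawa, \emph{The $A_{\mathrm{inf}}$-cohomology in the semistable case}, Compos. Math. \textbf{155} (2019).

\bibitem[DI81]{DI} P.~Deligne, with L.~Illusie, \emph{Cristaux ordinaires et coordonn\'ees canoniques}, in Surfaces alg\'ebriques, Lecture Notes in Math. \textbf{868}, Springer, 1981.

\bibitem[Kat81]{Katz} N.~Katz, \emph{Serre--Tate local moduli}, in Surfaces alg\'ebriques, Lecture Notes in Math. \textbf{868}, Springer, 1981.

\bibitem[KL81]{KL} N.~Katz and S.~Lang, \emph{Finiteness theorems in geometric classfield theory}, Enseign. Math. \textbf{27} (1981).

\bibitem[LL22]{LL} S.~Li and T.~Liu, \emph{On the $u^\infty$-torsion submodule of prismatic cohomology}, arXiv preprint, 2022.

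\bibitem[Moo26]{Moore} S.~A.~Moore, \emph{Characterising canonical lifts of ordinary Calabi--Yau varieties}, arXiv:2610.35807.

\bibitem[Nyg83]{Nyg} N.~Nygaard, \emph{The Tate conjecture for ordinary K3 surfaces over finite fields}, Invent. Math. \textbf{74} (1983).

\bibitem[PZ20]{PZ} Zs.~Patakfalvi and M.~Zdanowicz, \emph{Ordinary varieties with trivial canonical bundle are not uniruled}, arXiv:2006.04692.

\bibitem[Sch13a]{Sch1} P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi \textbf{1} (2013).

\bibitem[Sch13b]{Sch2} P.~Scholze, \emph{Perfectoid spaces: a survey}, in Current Developments in Mathematics 2012, International Press, 2013.

\bibitem[Ser97]{Serre} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Tae20]{Tae} L.~Taelman, \emph{Ordinary K3 surfaces over a finite field}, J. Reine Angew. Math. \textbf{761} (2020).

\bibitem[Yan26]{Yang} Y.~Yang, \emph{Hodge and Hodge--Witt polygons under specialization}, arXiv:2610.05892.

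\bibitem[Yu12]{Yu} J.-D.~Yu, \emph{Special lifts of ordinary K3 surfaces and applications}, Pure Appl. Math. Q. \textbf{8} (2012).

\end{thebibliography}

\end{document}
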